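\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\rdd}{{\mathbb{R}^{2d}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\mathrm{w}}

\title[Rough Hamiltonians without a parametrix]{Rough Hamiltonians on modulation spaces: wellposedness without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cordero, Nicola and Rodino proved that Schr\"odinger equations are wellposed on weighted modulation spaces when suitable derivatives of the Hamiltonian belong to the Sj\"ostrand class. We give a short, self-contained proof of their theorem. Taylor's formula for the Wick symbol, along a complex segment, gives a transport inequality for the short-time Fourier transform of any weak solution. Iterating it gives a maximal estimate, which implies uniqueness, boundedness and continuity in time. Neither a parametrix nor symbolic calculus is needed.
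\end{abstract}

\maketitle

\section{Introduction}

The modulation spaces $M^{p,q}(\rd)$ measure a distribution $f$ by the size of its coefficients $V_gf(z)=\la f,g_z\ra$ against Gaussian wave packets $g_z$, $z\in\rdd$. Unlike the spaces $L^p$ with $p\ne2$, they are preserved by the free Schr\"odinger evolution \cite{BGOR,WH}. Kato, Kobayashi and Ito \cite{KKI} obtained estimates in $M^p=M^{p,p}$ for smooth potentials whose derivatives of order at least two are bounded. Cordero, Nicola and Rodino \cite{CNR} then replaced smoothness by a condition on a few derivatives, expressed through the Sj\"ostrand class $M^{\infty,1}$ \cite{Sj}. For the usual Schr\"odinger operator their result is the following, where $\cM^p$ is the closure of $\cS$ in $M^p$ and $D_t=-i\partial_t$.

\begin{theorem}[\cite{CNR}]\label{model}
Let $V_j(t,x)$, $j=0,1,2$, be continuous on $[0,T]\times\rd$, with $V_1,V_2$ real. Assume that $t\mapsto\partial_x^\alpha V_j(t,\cdot)$ is narrowly continuous in $M^{\infty,1}(\rd)$ for $|\alpha|=j$. Then the problem
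\[
D_tu-\Delta u+(V_0+V_1+V_2)u=0,\qquad u(0)=u_0,
\]
is wellposed in $\cM^p(\rd)$ for $1\le p\le\infty$.
\end{theorem}

The main theorem of \cite{CNR} allows general Weyl symbols $a=a_0+a_1+a_2$ and weighted spaces. Our purpose is to give a simpler proof of it in that generality; see Theorem \ref{main}.

The original proof is the only one we know of at this level of regularity. It expands the Weyl symbol by Taylor's formula and treats the remainder by dilation estimates in $M^{\infty,1}$, commutation identities and almost diagonalization. It then proves the strong continuity of a class of generalized localization operators, builds a parametrix in that class, and corrects it through a Volterra equation. Uniqueness requires a further argument. For smooth magnetic Hamiltonians, a strategy inspired by this one has recently been developed by Frey and Weng \cite{FW}.

Two observations make these constructions unnecessary. First, one can expand the Wick symbol instead of the Weyl symbol. The matrix element $\la a^\w g_z,g_w\ra$ equals $\la g_z,g_w\ra$ times a single value of an entire function, and the Sj\"ostrand condition is exactly a growth bound on the derivatives of that function. The Taylor remainder is then a number which the hypothesis estimates directly, and no operator has to be analysed.

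Second, the resulting inequality for $|V_gu|$ is pointwise, has a positive kernel, and holds for weak solutions. Iterating it before taking norms gives
\[
\Big\|\sup_{0\le t\le T}|V_g(u(t))|\circ\chi_t\Big\|_{L^p_m}\lesssim\|u_0\|_{M^p_m},
\]
where $\chi_t$ is a Hamiltonian flow. It is not assumed here that $u(t)\in M^p_m$. Hence it is enough to produce a weak solution in $L^2$, which Galerkin's method does. Since the supremum is inside the norm, continuity in time follows as well.

The underlying tools are known. The transport equation for the wave packet transform comes from Tataru \cite{Ta} and Marzuola, Metcalfe and Tataru \cite{MMT}; the latter solve it by iteration in weighted $L^\infty$ spaces, for symbols smooth in $(x,\xi)$. Its integration along characteristics gives the estimates of \cite{KKI} and the uniqueness statement of \cite{CNR}. These are the arguments closest to ours. Wick symbols go back to Berezin \cite{Be}; see also \cite{Fo}. For their relation to the short-time Fourier transform of the Weyl symbol see \cite{TTW} and compare \cite[Lemma 3.1]{Gr2}. The corresponding growth bound for Sj\"ostrand symbols also appears in \cite{ALN}. Our contribution is the remainder estimate in Proposition \ref{kernel} and the use of the maximal estimate in place of a parametrix.

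Section 2 contains the notation and the statements, and Section 3 the estimate of the matrix elements. The maximal estimate is proved in Section 4, and the theorems are deduced from it in Section 5.

\section{Notation and statement of the results}

\subsection{Weyl quantization \cite{Fo}}
The pairing $\la\cdot,\cdot\ra$ extends the inner product of $L^2$ and is linear in the first entry. The space $\cS'$ carries the weak$^*$ topology. By the Banach--Steinhaus theorem, if $t\mapsto f(t)\in\cS'$ is continuous on $[0,T]$, then $\la f(t),\varphi\ra$ is jointly continuous in $(t,\varphi)\in[0,T]\times\cS$.

For $b\in\cS'(\rdd)$ the operator $b^\w:\cS(\rd)\to\cS'(\rd)$ is given by $\la b^\w f,\varphi\ra=\int b\,W(f,\varphi)$, where
\[
W(f,\varphi)(x,\xi)=(2\pi)^{-d}\int e^{-iy\cdot\xi}f(x+y/2)\overline{\varphi(x-y/2)}\,dy .
\]
We have $\int W(f,\varphi)=\la f,\varphi\ra$, and the formal adjoint of $b^\w$ is $\bar b^{\,\w}$. We write $J(x,\xi)=(\xi,-x)$, and extend the dot product bilinearly to complex vectors.

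\subsection{Modulation spaces \cite{Fe,Gr}}
Let $\la z\ra=(1+|z|^2)^{1/2}$. Fix a positive, even, continuous function $v$ on $\rdd$ with
\[
v(z+w)\lesssim v(z)v(w),\qquad v(z)\lesssim\la z\ra^N
\]
for some $N\ge0$. Let $\cM_v$ be the set of positive continuous functions $m$ such that $m(z+w)\lesssim v(z)m(w)$ and, for each $C>1$,
\begin{equation}\label{radial}
m(z)\asymp m(w)\quad\text{on the set where }C^{-1}\le\la z\ra/\la w\ra\le C.
\end{equation}
Both $m$ and $1/m$ have at most polynomial growth. Since $v(0)\lesssim v(z)^2$, we have $1\in\cM_v$. Since $m\circ J\asymp m$, we also have
\begin{equation}\label{moderate}
m(w)\lesssim v(J(w-z))\,m(z).
\end{equation}
Put $\|F\|_{L^{p,q}_m}=\|\,\|mF\|_{L^p_x}\|_{L^q_\xi}$ and $d\lambda(z)=(2\pi)^{-d}dz$. For $0\le G\in L^1_v(\rdd)$, \eqref{moderate} and Young's inequality show that the operator
\[
\cC_GF(w)=\int G(J(w-z))F(z)\,d\lambda(z)
\]
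is bounded on $L^{p,q}_m$, for all $1\le p,q\le\infty$ and $m\in\cM_v$.

For a nonzero Schwartz window $\gamma$, in any dimension, and $z=(x,\xi)$, set
\[
\gamma_z(y)=e^{i\xi\cdot(y-x/2)}\gamma(y-x),\qquad V_\gamma f(z)=\la f,\gamma_z\ra.
\]
The choice of the phase factor has no effect on $|V_\gamma f|$. On $\rd$ we always use $g(y)=\pi^{-d/4}e^{-|y|^2/2}$. The space $M^{p,q}_m$ consists of the $f\in\cS'(\rd)$ for which $\|f\|_{M^{p,q}_m}=\|V_gf\|_{L^{p,q}_m}$ is finite, and $\cM^{p,q}_m$ is the closure of $\cS$ in it. A repeated exponent is written once.

We use the following basic facts \cite[Chapters 11 and 12]{Gr}. These are Banach spaces, independent of the window, with continuous inclusions
\[
\cS\subset M^1_m\subset\cM^{p,q}_m\subset M^\infty_m\subset\cS',\qquad M^2=L^2,\qquad M^{\infty,1}\subset L^\infty.
\]
The map $V_g:\cS(\rd)\to\cS(\rdd)$ is continuous, and the inversion formula holds:
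\begin{equation}\label{inv}
\la f,\varphi\ra=\int V_gf(z)\,\la g_z,\varphi\ra\,d\lambda(z),\qquad f\in\cS',\ \varphi\in\cS.
\end{equation}

\begin{definition}
A family $b(t)$, $t\in[0,T]$, is \emph{narrowly continuous} in $M^{\infty,1}_{1\otimes v}$ if it is continuous in $\cS'$ and the functions $\eta\mapsto\sup_y|V_\gamma(b(t))(y,\eta)|$ are dominated almost everywhere by one element of $L^1_v$.
\end{definition}

This is the notion used in \cite{CNR}. It does not depend on $\gamma$, because the inversion formula gives $|V_{\gamma'}b|\lesssim|V_\gamma b|*|V_{\gamma'}\gamma|$ for any other window $\gamma'$.

\subsection{Statement of the results}
Let $T>0$, and let $a(t)=a(t,\cdot)\in\cS'(\rdd)$ depend continuously on $t\in[0,T]$. We study the problem
\begin{equation}\label{cauchy}
D_tu+a^\w(t)u=0,\qquad u(0)=u_0.
\end{equation}
The equation is meant in the sense of distributions. The operator $a^\w(t):\cM^{p,q}_m\to\cS'$ is the unique continuous extension from $\cS$; see Proposition \ref{ext}.

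\begin{theorem}\label{main}
Assume that $a=a_0+a_1+a_2$, with $a_1,a_2$ real, and that
\begin{equation}\label{hyp}
\partial^\alpha a_j(t)\text{ is narrowly continuous in }M^{\infty,1}_{1\otimes v}(\rdd)\text{ for }|\alpha|=j,\ j=0,1,2.
\end{equation}
If $1\le p\le\infty$, $m\in\cM_v$ and $u_0\in\cM^p_m$, then \eqref{cauchy} has exactly one solution $u$ in $C([0,T],\cM^p_m)$. It satisfies
\[
\sup_{0\le t\le T}\|u(t)\|_{M^p_m}\le C\|u_0\|_{M^p_m},
\]
with $C$ independent of $u_0$.
\end{theorem}

The same proof gives the result for mixed norms.

\begin{theorem}\label{mixed}
If, in addition, $a_2$ does not depend on $x$, then the conclusions of Theorem \ref{main} hold in $\cM^{p,q}_m$ for all $1\le p,q\le\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main result \cite[Theorem 2.2]{CNR}, where \eqref{hyp} is assumed for all $j\le|\alpha|\le2j$. The weights there are required to satisfy $m(z)\lesssim m(w)$ for $|z|\lesssim|w|$. This implies \eqref{radial}, directly away from the origin and by compactness near it.

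The continuity of $a(t)$ in $\cS'$ adds to \eqref{hyp} only a condition on the affine part of the symbol. It is tacit in \cite{CNR}, where it is used for the strong continuity of $a^\w(t)$ and the $C^1$ regularity of the flow. Some such condition is necessary. Indeed, for $a(t,z)=1/t$ the solutions on $(0,T]$ are $t^{-i}f$, and they have no limit at $t=0$ unless $f=0$.
\end{remark}

\section{Preliminary estimates}

Let $\Phi(Z)=\pi^{-d}e^{-Z\cdot Z}$, $Z\in\mathbb{C}^{2d}$. For $b\in\cS'(\rdd)$ the convolution $b*\Phi$, which is the Wick symbol of $b^\w$, is an entire function on $\mathbb{C}^{2d}$. Given $z,w\in\rdd$, we write
\[
\eta=J(w-z),\qquad h=\tfrac12(z-w)-\tfrac i2\eta,\qquad k(w,z)=\la g_z,g_w\ra=e^{-\frac14|z-w|^2+\frac i2Jz\cdot w}.
\]
Thus $|k|=e^{-|\eta|^2/4}$ and $|h|\le|\eta|$. We first record three classical Gaussian identities.

\begin{lemma}
For $b\in\cS'(\rdd)$ and $z,w,y,P\in\rdd$,
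\begin{align}
|(b*\Phi)(y-i\eta/2)|&=e^{|\eta|^2/4}\,|V_\Phi b(y,\eta)|,\label{g1}\\
\la b^\w g_z,g_w\ra&=k(w,z)\,(b*\Phi)(w+h),\label{g2}\\
(P\cdot h)\,k&=-iJP\cdot\nabla_wk-\tfrac12(P\cdot w)\,k.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
Expanding the square gives
\begin{equation}\label{square}
\Phi(Z-y+i\eta/2)=e^{|\eta|^2/4}e^{-i\eta\cdot(Z-y)}\Phi(Z-y),
\end{equation}
and \eqref{g1} follows. For $z=(x,\xi)$ and $w=(x',\xi')$, the function $g_z(r+s/2)\overline{g_w(r-s/2)}$ is a constant multiple of
\[
e^{i(\xi-\xi')\cdot r-|r-(x+x')/2|^2}\;e^{i(\xi+\xi')\cdot s/2-|s-x+x'|^2/4}.
\]
Taking the Fourier transform in $s$, we find that $W(g_z,g_w)(Z)$ is a multiple of $e^{-i\eta\cdot Z}\Phi(Z-\frac{z+w}2)$. By \eqref{square} it is a multiple of $\Phi(Z-w-h)$. The latter function has integral $1$, so the factor is $\int W(g_z,g_w)=k(w,z)$. This proves \eqref{g2}. Finally, \eqref{g3} follows from $\nabla_wk=(h+\frac i2Jw)k$ and $Jh=-ih$.
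\end{proof}

From now on $a$ is as in Theorem \ref{main}. Let $A_j(t,\cdot)=a_j(t)*\Phi$ and
\[
H(\eta)=\sup\big\{|V_\Phi(\partial^\alpha a_j(t))(y,\eta)|:\ t\in[0,T],\ y\in\rdd,\ |\alpha|=j\le2\big\}.
\]
Rational values of $t$ suffice in this supremum, so $H\in L^1_v$ by \eqref{hyp}. Also, $H$ is bounded, because the functions $\partial^\alpha a_j(t)$ form a bounded subset of $M^{\infty,1}\subset L^\infty$. By \eqref{g1},
\begin{equation}\label{growth}
|\partial^\alpha A_j(t,y-i\eta/2)|\le e^{|\eta|^2/4}H(\eta),\qquad|\alpha|=j,\quad y,\eta\in\rdd.
\end{equation}

For real $w$ define the real vector field and the real function
\[
X(t,w)=J\nabla A_2(t,w),\qquad\theta(t,w)=(A_1+A_2)(t,w)-\tfrac12\,w\cdot\nabla A_2(t,w).
\]
The distributions $a_1+a_2=a-a_0$ and $\nabla a_2=\nabla(a-a_0)-\nabla a_1$ depend continuously on $t$. Hence $\theta$, $X$ and $\nabla_wX$ are continuous in $(t,w)$. By \eqref{growth} with $\eta=0$, both $\nabla A_1$ and $\nabla^2A_2$ are bounded on $[0,T]\times\rdd$. On this set we therefore have
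\begin{equation}\label{size}
|\nabla_wX|\lesssim1,\qquad|X|\lesssim\la w\ra,\qquad|A_1+A_2|\lesssim\la w\ra^2.
\end{equation}

The next result says that $a^\w$ acts in phase space as $\theta-iX\cdot\nabla$, up to an error dominated by a convolution.

\begin{proposition}\label{kernel}
There is $0\le G\in L^1_v$ such that $K(t,w,z)=\la a^\w(t)g_z,g_w\ra$ satisfies, for all $t,w,z$,
\begin{align}
\big|K(t,w,z)-\big(\theta(t,w)-iX(t,w)\cdot\nabla_w\big)k(w,z)\big|&\le G(J(w-z)),\label{key}\\
|K(t,w,z)|&\le\la w\ra^2G(J(w-z)).\label{crude}
\end{align}
\end{proposition}

\begin{proof}
We omit $t$. By \eqref{g2} and \eqref{g3},
\[
K=k\sum_{j=0}^2A_j(w+h),\qquad(\theta-iX\cdot\nabla_w)k=k\big(A_1(w)+A_2(w)+\nabla A_2(w)\cdot h\big).
\]
By Taylor's formula the difference of these two quantities is
\[
kA_0(w+h)+k\sum_{j=1}^2\sum_{|\alpha|=j}\frac{j\,h^\alpha}{\alpha!}\int_0^1(1-\tau)^{j-1}\partial^\alpha A_j(w+\tau h)\,d\tau .
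\]
Since $\operatorname{Im}(w+\tau h)=-\tau\eta/2$, \eqref{growth} bounds its modulus by a constant times
\[
H(\eta)+\int_0^1\big(|\eta|+(1-\tau)|\eta|^2\big)e^{-(1-\tau^2)|\eta|^2/4}H(\tau\eta)\,d\tau .
\]
Use $1-\tau^2\ge1-\tau$, and $\rho+\rho^2\lesssim e^{\rho^2/8}$ with $\rho=\sqrt{1-\tau}\,|\eta|$. The last expression is then at most a constant times
\[
G_0(\eta)=H(\eta)+\int_0^1\frac{H_\tau(\eta)}{\sqrt{1-\tau}}\,d\tau,\qquad H_\tau(\eta)=e^{-(1-\tau)|\eta|^2/8}H(\tau\eta).
\]

The functions $H_\tau$ are bounded in $L^1_v$. For $\tau\le1/2$ this is clear from $H_\tau(\eta)\lesssim e^{-|\eta|^2/16}$. For $\tau\ge1/2$ we have
\[
v(\eta)\lesssim v(\tau\eta)\la(1-\tau)\eta\ra^N\lesssim v(\tau\eta)\,e^{(1-\tau)|\eta|^2/8},
\]
so that $\int vH_\tau\lesssim\int(vH)(\tau\eta)\,d\eta\le4^d\|H\|_{L^1_v}$. Hence $G_0\in L^1_v$.

Finally, $|(\theta-iX\cdot\nabla_w)k|\lesssim\la w\ra^2e^{-|\eta|^2/8}$ by \eqref{size}. Both estimates therefore hold with $G(\eta)=C\big(G_0(\eta)+e^{-|\eta|^2/8}\big)$.
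\end{proof}

The bound \eqref{crude} serves only to define $a^\w(t)$ on distributions and to pass to limits.

\begin{proposition}\label{ext}
Let $m\in\cM_v$. The formula
\begin{equation}\label{def}
\la a^\w(t)f,\varphi\ra=\int V_gf(z)\,\la a^\w(t)g_z,\varphi\ra\,d\lambda(z),\qquad\varphi\in\cS,
\end{equation}
extends $a^\w(t)$ to a map $M^\infty_m\to\cS'$, with $|\la a^\w(t)f,\varphi\ra|\le C_\varphi\|f\|_{M^\infty_m}$ for a continuous seminorm $\varphi\mapsto C_\varphi$ on $\cS$. If $t_n\to t$, $f_n\to f$ in $\cS'$ and $(f_n)$ is bounded in $M^\infty_m$, then $a^\w(t_n)f_n\to a^\w(t)f$ in $\cS'$.
\end{proposition}

\begin{proof}
For $f\in\cS$, \eqref{def} is the complex conjugate of \eqref{inv} applied to $\la\bar a^{\,\w}(t)\varphi,f\ra$. By \eqref{inv} and \eqref{crude},
\[
\sup_t|\la a^\w(t)g_z,\varphi\ra|\le\int G(J(w-z))\la w\ra^2|V_g\varphi(w)|\,d\lambda(w).
\]
By \eqref{moderate}, the norm of the right-hand side in $L^1_{1/m}$ is at most a constant times $\int\la w\ra^2|V_g\varphi(w)|\,m(w)^{-1}dw$. This gives the bound. The last assertion follows by dominated convergence in \eqref{def}.
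\end{proof}

\section{A maximal estimate along the Hamiltonian flow}

Let $\chi_t$ be the flow of $X$:
\[
\partial_t\chi_t(z)=X(t,\chi_t(z)),\qquad\chi_0(z)=z.
\]
By \eqref{size} and Gronwall's inequality, $\chi_t$ is a $C^1$ diffeomorphism of $\rdd$ for each $t\in[0,T]$, and $\la\chi_t(z)\ra\asymp\la z\ra$ uniformly in $t$. Thus $m\circ\chi_t\asymp m$ for $m\in\cM_v$. Since $\operatorname{div}X=0$, the flow preserves Lebesgue measure. It follows that composition with $\chi_t^{\pm1}$ is bounded on $L^p_m$, uniformly in $t$. If $a_2$ does not depend on $x$, the same holds on $L^{p,q}_m$, because then $\chi_t$ has the form $(x,\xi)\mapsto(x+\beta_t(\xi),\xi)$.

\begin{definition}
A \emph{weak solution} of \eqref{cauchy} is a continuous map $u:[0,T]\to\cS'$, bounded in $M^\infty_\mu$ for some $\mu\in\cM_v$, such that
\begin{equation}\label{weak}
\la u(t),\varphi\ra=\la u_0,\varphi\ra-i\int_0^t\la a^\w(s)u(s),\varphi\ra\,ds,\qquad\varphi\in\cS,\ t\in[0,T].
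\end{equation}
\end{definition}

The integrand is continuous by Proposition \ref{ext}, so \eqref{weak} is equivalent to \eqref{cauchy} for such maps. In particular, every solution in $C([0,T],\cM^{p,q}_m)$ is a weak solution, with $\mu=m$.

\begin{proposition}\label{max}
Let $m\in\cM_v$ and $1\le p,q\le\infty$, and assume that $p=q$ or that $a_2$ does not depend on $x$. Let $u$ be a weak solution with $u_0\in M^{p,q}_m$, and put $u^*(z)=\sup_{0\le t\le T}|V_g(u(t))(\chi_t(z))|$. Then
\begin{equation}\label{maximal}
\sup_{0\le t\le T}\|u(t)\|_{M^{p,q}_m}\lesssim\|u^*\|_{L^{p,q}_m}\lesssim\|u_0\|_{M^{p,q}_m},
\end{equation}
with constants independent of $u$.
\end{proposition}

\begin{proof}
The first inequality follows from $|V_g(u(t))|\le u^*\circ\chi_t^{-1}$. To prove the second, let $F(t,w)=\la u(t),g_w\ra$. Its partial derivatives $-i\la a^\w(t)u(t),g_w\ra$ and $\la u(t),\nabla_wg_w\ra$ are jointly continuous, so $F$ is of class $C^1$. By \eqref{def} and \eqref{inv},
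\[
\partial_tF(t,w)=-i\int K(t,w,z)F(t,z)\,d\lambda(z),\qquad F(t,w)=\int k(w,z)F(t,z)\,d\lambda(z).
\]
The second integral may be differentiated in $w$, since $F$ has polynomial growth. Hence \eqref{key} gives
\[
|\partial_tF+X\cdot\nabla_wF+i\theta F|\le\cC_G|F(t)|.
\]
We integrate this along $w=\chi_t(z)$. The integrating factor has modulus one, because $\theta$ is real. With $f(t)=|F(t)|\circ\chi_t$ and $f_0(t)\equiv|V_gu_0|$ we obtain, at every point,
\[
f\le f_0+\cB f,\qquad\text{where}\quad\cB f(t)=\int_0^t\big[\cC_G\big(f(s)\circ\chi_s^{-1}\big)\big]\circ\chi_s\,ds.
\]

The operator $\cB$ is additive and order preserving on nonnegative functions, so
\[
f\le f_0+\cB f_0+\dots+\cB^{n-1}f_0+\cB^nf.
\]
Now $f\lesssim1/\mu$, $\mu\circ\chi_s\asymp\mu$, and $\cC_G(1/\mu)\lesssim1/\mu$ by \eqref{moderate}. By induction, $\cB^nf(t)\lesssim(C_\mu t)^n/(n!\,\mu)$, which tends to zero pointwise. Each $\cB^nf_0(t)$ is nondecreasing in $t$, and we conclude that
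\[
u^*\le\sum_{n\ge0}\cB^nf_0(T).
\]
On $L^{p,q}_m$ the operator $\cC_G$ and the compositions with $\chi_s^{\pm1}$ are uniformly bounded. Minkowski's inequality and induction therefore give
\[
\|\cB^nf_0(t)\|_{L^{p,q}_m}\le\frac{(Ct)^n}{n!}\,\|u_0\|_{M^{p,q}_m}.
\]
Summing over $n$ yields $\|u^*\|_{L^{p,q}_m}\le e^{CT}\|u_0\|_{M^{p,q}_m}$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorems \ref{main} and \ref{mixed}}
We treat the two theorems together, with $q=p$ in the first.

\subsubsection{Existence}
Suppose first that $u_0\in\cS$. We find a weak solution by Galerkin's method. Take a dense sequence $(\varphi_l)$ in $\cS$ with $\varphi_1=u_0$, and let $E_n$ be the span of $\varphi_1,\dots,\varphi_n$. Let $u_n\in C^1([0,T],E_n)$ solve the linear system of ordinary differential equations
\[
\la u_n'(t),\varphi\ra=-i\la a^\w(t)u_n(t),\varphi\ra\quad(\varphi\in E_n),\qquad u_n(0)=u_0.
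\]
By \eqref{g2} and \eqref{growth} we have $|\la a_0^\w(t)g_z,g_w\ra|\le H(J(w-z))$. Thus $|V_g(a_0^\w(t)f)|\le\cC_H|V_gf|$ for $f\in\cS$, and $a_0^\w(t)$ is uniformly bounded on $L^2$. Since $a_1+a_2$ is real,
\[
\frac d{dt}\|u_n\|_{L^2}^2=2\operatorname{Im}\la a_0^\w(t)u_n,u_n\ra\le C\|u_n\|_{L^2}^2.
\]
Hence $u_n(t)$ is bounded in $L^2\subset M^\infty$, uniformly in $n$ and $t$.

For fixed $l$, the functions $\la u_n(\cdot),\varphi_l\ra$, $n\ge l$, are uniformly Lipschitz by Proposition \ref{ext}. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which they converge uniformly for every $l$. Along it $u_n(t)$ converges weakly in $L^2$ for each $t$, and the limit $u(t)$ is bounded and weakly continuous in $L^2$. Proposition \ref{ext} and dominated convergence give \eqref{weak} for $\varphi=\varphi_l$, and then for all $\varphi\in\cS$ by density. So $u$ is a weak solution, with $\mu=1$.

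Now apply Proposition \ref{max} with both exponents equal to $1$. It gives $u^*\in L^1_m$. The change of variable $w=\chi_t(z)$ then shows that
\[
\sup_t\int_{|w|>R}|V_g(u(t))|\,m\,dw\lesssim\int_{\la z\ra>R/C}u^*m\,dz\longrightarrow0\qquad\text{as }R\to\infty.
\]
Since $V_g(u(t))(w)$ is uniformly continuous on $[0,T]\times\{|w|\le R\}$, it follows that
\[
u\in C([0,T],M^1_m)\subset C([0,T],\cM^{p,q}_m).
\]

A general $u_0\in\cM^{p,q}_m$ is a limit of Schwartz functions. By \eqref{maximal}, applied to differences, the corresponding solutions form a Cauchy sequence in $C([0,T],\cM^{p,q}_m)$. The limit satisfies \eqref{weak} by Proposition \ref{ext}.

\subsubsection{Uniqueness and boundedness}
Every solution in $C([0,T],\cM^{p,q}_m)$ is a weak solution, so it satisfies \eqref{maximal}. This is the required bound. Applied to the difference of two solutions with the same datum, it gives uniqueness.\qed

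\subsection{Proof of Theorem \ref{model}}
If $b$ depends only on $x$ and $\phi(x)=\pi^{-d/2}e^{-|x|^2}$, then
\[
|V_\Phi b((x,\xi),(\eta_1,\eta_2))|=|V_\phi b(x,\eta_1)|\,e^{-|\eta_2|^2/4}.
\]
Moreover $v(\eta_1,\eta_2)\lesssim v(\eta_1,0)\la\eta_2\ra^N$. Narrow continuity on $\rd$ with the weight $v(\cdot,0)$ therefore implies narrow continuity on $\rdd$ with the weight $v$. Theorem \ref{main} now applies with $v=m=1$, $a_0=V_0$, $a_1=V_1$ and $a_2=|\xi|^2+V_2$.\qed

\begin{remark}
The same observation holds for functions of $\xi$, with the weight $v(0,\cdot)$. Since \eqref{hyp} involves only derivatives of order exactly $j$, the symbols $\sum_j\big(\sigma_j(t,\xi)+V_j(t,x)\big)$, which are treated separately in \cite[Theorems 2.3 and 2.4]{CNR}, fall directly under Theorems \ref{main} and \ref{mixed}.
\end{remark}

\end{document}
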